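\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=440pt,top=27mm,bottom=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Karpelevi\v{c} theorem via convex spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karpelevi\v{c} determined which complex numbers are eigenvalues of
$n\times n$ stochastic matrices. We give a short, self-contained proof
of his theorem. Invariant polygons are placed in a larger class of
periodic convex spirals, which can be cut and rejoined. For an extremal
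eigenvalue, we choose a spiral with the fewest corners in a period.
One cut and one projective motion determine how it meets its image.
The concavity of a single function then gives both the boundary equation
and the comparison between Farey intervals.
\end{abstract}

\section{The boundary theorem}
Write $\Theta_n$ for the union of the spectra of all row-stochastic
$n\times n$ matrices. Write $F_n$ for the Farey sequence of order $n$,
whose terms are the reduced fractions $p/q\in[0,1]$ with $q\le n$.

\begin{theorem}[Karpelevi\v{c} \cite{Karp}, as formulated in
\cite{Ito,KLS}]\label{thm:main}
Let $n\ge4$, and let $p/q<r/s$ be consecutive in $F_n$ with $q<s$.
For $2\pi p/q<\theta<2\pi r/s$, put
\begin{equation}\label{eq:AB}
 m=\lfloor n/q\rfloor,\qquad A=q\theta-2\pi p,\qquad
 B=\frac{2\pi r-s\theta}{m}.
\end{equation}
The equation
\begin{equation}\label{eq:radial}
 \rho^{s/m}\sin A+\rho^q\sin B=\sin(A+B)
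\end{equation}
has exactly one root $\rho=K_n(\theta)$ in $(0,1)$. The points
$z=K_n(\theta)e^{i\theta}$ trace an arc from $e^{2\pi ip/q}$ to
$e^{2\pi ir/s}$. This arc is a branch of
\begin{equation}\label{eq:ito}
 z^s(z^q-\beta)^m=(1-\beta)^mz^{mq},
\end{equation}
traversed once as $\beta$ decreases from $1$ to $0$.

On a Farey interval whose right endpoint has the smaller denominator,
take the mirror image: $K_n(\theta)=K_n(2\pi-\theta)$. Put
$K_n(\theta)=1$ when $\theta/(2\pi)\in F_n$. Then
\begin{equation}\label{eq:region}
 \Theta_n=\{\rho e^{i\theta}:0\le\theta\le2\pi,\ 0\le\rho\le K_n(\theta)\},
\end{equation}
and the boundary of $\Theta_n$ consists of these arcs, taken in order
of argument.

For every $n\ge1$, a number of modulus one belongs to $\Theta_n$ if and
only if it is a root of unity of order at most $n$. Finally,
\[
 \Theta_1=\{1\},\qquad\Theta_2=[-1,1],\qquad
 \Theta_3=\conv\{1,e^{2\pi i/3},e^{-2\pi i/3}\}\cup[-1,-1/2].
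\]
Thus the upper boundary of $\Theta_3$ is the broken line through
$1$, $e^{2\pi i/3}$, $-1/2$ and $-1$.
\end{theorem}

\subsection*{The intermediate spiral}
A convex polygon with zero in its interior has a polar equation
$|x|=1/g(\arg x)$. It is invariant under multiplication by
$z=\rho e^{i\theta}$ exactly when
\[
 \rho g(\phi+\theta)=\rho g\bigl(\phi-(2\pi-\theta)\bigr)\le g(\phi).
\]
The two shifts are the angles from $\theta$ to the fractions $0/1$ and
$1/1$. For any Farey neighbours $p/q<\theta/(2\pi)<r/s$, we consider the
corresponding condition
\[
 \rho^qg(\phi+a)=\rho^sg(\phi-b)\le g(\phi),\qquad
 a=q\theta-2\pi p,\quad b=2\pi r-s\theta.
\]
The curve is now a convex spiral with angular period $a+b$. Each such
spiral generates an invariant polygon, with an explicit bound on the
number of vertices. We call this bound its cost. A spiral can be much
simpler than its polygon. For example, the octagons that realize the arc
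of $\Theta_8$ over $(1/3,3/8)$ come from spirals with two corners in a
period.

\subsection*{Relation to earlier work}
The description of $\Theta_n$ by invariant polygons, and the principle
that an extremal polygon touches its image as often as possible, are due
to Dmitriev and Dynkin \cite{DD}. After Karpelevi\v{c}'s proof
\cite{Karp}, the statement was simplified by \DJ okovi\'c
\cite{Djokovic} and Ito \cite{Ito}. Kirkland, Laffey and \v{S}migoc
deduced the polar description from it \cite{KLS}. Johnson and Paparella
realized the roots of \eqref{eq:ito} by explicit matrices \cite{JP}, and
Munger, Nickerson and Paparella studied the arcs formed by these roots
\cite{MNP}.

The closest work is the complete proof of Verbeken and Ginis \cite{VG},
which develops Karpelevi\v{c}'s strategy. We reuse two of its main
ideas, with full proofs. The first is the motion in
Section~\ref{sec:motion}. It goes back to Karpelevi\v{c}; our chain of
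projections, and the device of testing it at the parameter $1$, are those
of \cite[Lemma~3.4 and Theorem~3.5]{VG}. The second is Jensen's
inequality for the logarithm of the modulus along a line, used in
\cite[Section~5]{VG} and earlier for cyclic matrices in
\cite{FourCycle,NCycle}. Our check that $\beta$ is monotone also follows
\cite[Section~5]{VG}.

The new ingredients are the spirals with their cost, the cut in
Lemma~\ref{lem:cut}, and the comparison in Lemma~\ref{lem:refine}. The
cut is modelled on passing to the first-return map of a rotation, as in
Rauzy induction \cite{Rauzy}. Together with a short count, it replaces
several stages of \cite[Sections~2--4]{VG}: Perron deflation and polar
duality, the minimization of contacts and area, the assignment of images
to sides, vertex replacement, record residues and towers, face
persistence, and the two cases of the product with its winding number.
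The cost formula replaces the determinant expansion used there for
attainment. Lemma~\ref{lem:refine} replaces the trigonometric and
integral comparison in \cite[Section~6]{VG}.

\subsection*{Proof strategy}
Fix an eigenvalue of largest modulus on its ray. Among the spirals of
cost at most $n$, choose one with the fewest corners in a period. If it
shared a corner or a segment with its image, we could cut it there and
obtain a spiral with fewer corners and no greater cost. Maximality of
the modulus then forces one vertex image onto each side
(Section~\ref{sec:cut}). A projective motion shows that each vertex is
mapped into an adjacent side (Section~\ref{sec:motion}). Jensen's
inequality turns this into a bound for some Farey pair
(Section~\ref{sec:bound}), and concavity transfers the bound to the
consecutive fractions of $F_n$ (Section~\ref{sec:completion}).

Besides elementary linear algebra, convexity and calculus, we use two
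standard facts. Fractions $p/q<r/s$ in $F_n$ are consecutive if and only
if $rq-ps=1$ and $q+s>n$ \cite[Chapter~III]{HW}. Projection from one
line of the projective plane onto another, from a centre on neither, is
a M\"obius map in affine coordinates on the two lines.

\section{Invariant polygons and nested spirals}\label{sec:spirals}
The set $\Theta_n$ is compact, lies in the closed unit disk, and is
symmetric about the real axis. Adding an identity block shows that
$\Theta_n\subseteq\Theta_{n+1}$. Cyclic permutation matrices show that
$\Theta_n$ contains all roots of unity of order at most $n$. A
stochastic matrix $M$ of order two has eigenvalues $1$ and
$\operatorname{tr}M-1$, so $\Theta_2=[-1,1]$, while $\Theta_1=\{1\}$.
From now on, $n\ge3$.

\begin{lemma}[Dmitriev--Dynkin]\label{lem:polygon}
A nonreal number $z$ belongs to $\Theta_n$ if and only if
$zP\subseteq P$ for some convex polygon $P$ with at most $n$ vertices.
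Every polygon with $zP\subseteq P$ has zero in its interior. If
$z\in\Theta_n$ is nonreal and $0\le t<1$, then $tz$ is an interior point
of $\Theta_n$.
\end{lemma}
\begin{proof}
If $M$ is stochastic and $Mv=zv$ with $v\ne0$, the convex hull $P$ of
the coordinates of $v$ satisfies $zP\subseteq P$. Consider any convex set
$P$ with this property, and a nonzero $x\in P$. The directions of
$x,zx,z^2x,\ldots$ advance by a fixed angle of absolute value in
$(0,\pi)$. These points therefore enter every open half-plane bounded by
a line through zero. Hence zero is interior to $P$.

Conversely, suppose $z'P\subseteq P$ for a complex number $z'$ and a
polygon with at most $n$ vertices. Writing each vertex image as a convex
combination of the vertices gives a stochastic matrix with eigenvalue
$z'$, so $z'\in\Theta_n$. If $zP\subseteq P$, this applies to every $z'$
near $tz$, since $tzP\subseteq tP$ lies in the interior of $P$.
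\end{proof}

\subsection{Lines and spirals in polar form}
A \emph{sinusoid} is a real linear combination of $\cos\phi$ and
$\sin\phi$. A nonzero sinusoid changes sign at each zero, and its zeros
are spaced $\pi$ apart. Values at two distinct angles less than $\pi$
apart determine a unique sinusoid. Its value at an intermediate angle is
a linear combination of these two values with positive coefficients.

Let the pair $(\phi,y)$ represent the projective point
$[\cos\phi:\sin\phi:y]$. For $y>0$, this is the point $e^{i\phi}/y$.
The graph of a sinusoid $h$ represents a line. For $y>0$, the point
$(\phi,y)$ lies strictly on its \emph{inner} side, the side containing
zero, exactly when $y>h(\phi)$.

A \emph{spiral} is a continuous function $g:\R\to(0,\infty)$ that is
piecewise a sinusoid, with a positive jump in $g'$ at each break. The
breaks form a locally finite set and are called \emph{corners}. The
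intervals between consecutive corners are \emph{edges}. Since $g>0$,
every edge is shorter than $\pi$. We list the corners in increasing order
as $\phi_j$, $j\in\mathbb Z$. The graph of $g$ represents a broken line
that turns left at each of its \emph{vertices}
$v_j=e^{i\phi_j}/g(\phi_j)$.

For example, if $\delta=\arg\omega\in(0,\pi)$, the powers $\omega^j$ are
the vertices of a spiral with corners $j\delta$. Indeed, the jump in $g'$
at zero is $(|\omega|+|\omega|^{-1}-2\cos\delta)/\sin\delta>0$.

On an interval shorter than $\pi$ with midpoint $\phi_*$, divide by
$\cos(\phi-\phi_*)$ and use $\tan(\phi-\phi_*)$ as the variable.
Sinusoids become affine functions and spirals become convex functions.
Thus, for a spiral $g$ and a sinusoid $h$,
\begin{equation}\label{eq:chord}
 g\le h\text{ at two angles less than $\pi$ apart}
 \quad\Longrightarrow\quad g\le h\text{ between them}.
\end{equation}

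\subsection{Counting the vertices generated by a spiral}
Until Section~\ref{sec:last}, we assume that $z=\rho e^{i\theta}$, where
$\rho>0$, $0<\theta<2\pi$, and $\theta/(2\pi)$ is \emph{irrational}.
The remaining angles will follow by continuity.

A \emph{Farey pair} consists of fractions $p/q<\theta/(2\pi)<r/s$ with
$q,s\ge1$ and $rq-ps=1$. Either denominator may be the smaller one.
We always associate with it the positive angles
\[
 a=q\theta-2\pi p,\qquad b=2\pi r-s\theta,\qquad T=a+b.
\]
Then $a/b$ is irrational and $sa+qb=2\pi$. In particular, $T\le2\pi$.

\begin{definition}\label{def:nested}
A spiral $g$ is \emph{nested}, of type $(p/q,r/s)$, if
\begin{equation}\label{eq:nested}
 G(\phi):=\rho^qg(\phi+a)=\rho^sg(\phi-b)\le g(\phi)\qquad(\phi\in\R).
\end{equation}
The equality says that $g(\phi+T)=\rho^{s-q}g(\phi)$. If $d$ is the
number of corners in a period $T$, the \emph{cost} of $g$ is
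\[
 q\lfloor db/T\rfloor+s\lfloor da/T\rfloor+\max\{q,s\}.
\]
\end{definition}

We record three consequences of the definition.

First, $v_{j+d}=z^{q-s}v_j$. The spiral is determined by $\rho$ and the
$d$ pairs $(\phi_j,g(\phi_j))$, $1\le j\le d$. Small changes in these
data preserve the positive jumps, and hence the number $d$ and the cost.

Second, $G$ is itself a spiral, with corners $\phi_j-a$. By
\eqref{eq:chord}, it suffices to check $G\le g$ at the corners of $g$.
At $\phi_j$, this inequality says that $z^qv_j$ lies in the triangle
$\conv\{0,v_{l-1},v_l\}$, where $\phi_j+a\in[\phi_{l-1},\phi_l]$. The same
statement holds with $z^sv_j$ and $\phi_j-b$.

Third, $g(-\phi)$ is nested for $\bar z$, of type $(1-r/s,1-p/q)$.
This \emph{reflection} interchanges $(q,a)$ with $(s,b)$ and preserves
both $d$ and the cost.

\begin{proposition}\label{prop:cost}
We have $z\in\Theta_n$ if and only if there is a nested spiral of cost
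at most $n$.
\end{proposition}
\begin{proof}
Since $da/T$ is irrational, the integer $k=\lceil da/T\rceil$ satisfies
$\lfloor da/T\rfloor=k-1$ and $\lfloor db/T\rfloor=d-k$. An invariant
polygon with $d$ vertices is therefore a nested spiral of type
$(0/1,1/1)$ and cost $d$. Lemma~\ref{lem:polygon} gives one implication.

For the other, reflect if necessary so that $q\le s$. The cost is then
$q(d-k)+sk$. The differences $\phi_j-\phi_{j-k}$ have mean $kT/d>a$, so
we may label the corners so that $\phi_d-\phi_{d-k}>a$. For
$1\le j\le d$, put $n_j=q$ if $\phi_j+a\le\phi_d$, and put $n_j=s$
otherwise. The second alternative occurs for $j=d$, and for at most $k$
indices in all. In the first alternative $\phi_j+a$ lies in
$[\phi_0,\phi_d]$, and in the second $\phi_j-b$ does. In both,
\[
 z^{n_j}v_j\in\conv\{0,v_0,\ldots,v_d\}.
\]
The set $X=\{z^tv_j:1\le j\le d,\ 0\le t<n_j\}$ has at most $q(d-k)+sk$
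elements. It contains $v_1,\ldots,v_d$, and also $v_0=z^{s-q}v_d$.
Hence the polygon $P=\conv(X\cup\{0\})$ satisfies $zP\subseteq P$. By
Lemma~\ref{lem:polygon}, zero is not a vertex of $P$, and
$z\in\Theta_n$.
\end{proof}

\section{Cutting and cyclic contacts}\label{sec:cut}
Let $R_n(\theta)$ be the largest modulus of a point of $\Theta_n$ with
argument $\theta$. It is positive, since Lemma~\ref{lem:polygon}, applied
to $e^{2\pi i/3}$, makes zero an interior point. In this section and the
next, $\rho=R_n(\theta)$.

Among all nested spirals of cost at most $n$, of all types, call those
with the least $d$ \emph{minimal}. They exist by
Proposition~\ref{prop:cost}. A \emph{contact} is an angle at which $G=g$.
The first lemma restricts where a contact can occur. The second shows
that contact occurs wherever it is allowed.

\begin{lemma}[Cutting]\label{lem:cut}
Every contact of a minimal spiral is a corner of $g$ and is not a corner
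of $G$.
\end{lemma}
\begin{proof}
At a contact $\psi$, the function $g-G$ attains its minimum, so
\begin{equation}\label{eq:slopes}
 g'(\psi-)\le G'(\psi-)\le G'(\psi+)\le g'(\psi+).
\end{equation}
If the assertion fails, $\psi$ is therefore a corner of both spirals or
of neither. In the latter case $g=G$ near $\psi$. In either case, the
angles $\psi-b$, $\psi$, $\psi+a$ are all corners of $g$, or none of them
is. Let $d_1$ and $d_2$ count the corners of $g$ in $[\psi,\psi+a)$ and
$(\psi-b,\psi]$. Then $d_1+d_2=d$, so $d_1\le da/T$ or $d_2\le db/T$.
After a reflection, we may assume that $d_1\le da/T$. In particular,
$d_1<d$.

Keep the piece over $[\psi,\psi+a]$ and repeat it. That is, define
$\tilde g$ by
\[
 \tilde g=g\ \text{ on }[\psi,\psi+a],\qquad
 \rho^q\tilde g(\phi+a)=\tilde g(\phi)\quad(\phi\in\R).
\]
These conditions agree at $\psi$, because $\psi$ is a contact. Just to
the left of $\psi$ we have $\tilde g=G$. By \eqref{eq:slopes}, the jump
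in $\tilde g'$ at $\psi$ is positive if $\psi$ is a corner of both
spirals, and zero otherwise. Thus $\tilde g$ is a spiral with $d_1$
corners in a period $a$, and $d_1\ge1$.

If $\tilde g\le g$ at $\phi+a$, then $\tilde g(\phi)\le G(\phi)\le g(\phi)$.
By induction, $\tilde g\le g$ on $(-\infty,\psi+a]$. Consequently,
\begin{equation}\label{eq:newnested}
 \rho^s\tilde g(\phi-b)\le\tilde g(\phi)
\end{equation}
on $[\psi,\psi+a]$, where the left side is at most $G(\phi)$ and the
right side is $g(\phi)$. Shifting by $a$ multiplies both sides by
$\rho^{-q}$, so \eqref{eq:newnested} holds everywhere.

Put $l=\lfloor b/a\rfloor$ and consider the Farey pair
\[
 \frac{p'}{q'}=\frac{r+(l+1)p}{s+(l+1)q},\qquad
 \frac{r'}{s'}=\frac{r+lp}{s+lq}.
\]
Its angles are $a'=(l+1)a-b$ and $b'=b-la$, with sum $a$. Both
$\rho^{q'}\tilde g(\phi+a')$ and $\rho^{s'}\tilde g(\phi-b')$ equal the
left side of \eqref{eq:newnested}. Hence $\tilde g$ is nested of this
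type. Since $q'=s'+q$ and
$\lfloor d_1a'/a\rfloor+\lfloor d_1b'/a\rfloor=d_1-1$, its cost is
\[
 s'd_1+q\lfloor d_1b'/a\rfloor+q
 =sd_1+q\lfloor d_1b/a\rfloor+q
 \le s\lfloor da/T\rfloor+q\lfloor db/T\rfloor+q\le n.
\]
As $d_1<d$, this contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:contact}
Every corner of a minimal spiral is a contact. Moreover, with
$k=\lceil da/T\rceil$,
\begin{equation}\label{eq:shift}
 \phi_{j+k-1}<\phi_j+a<\phi_{j+k}\qquad(j\in\mathbb Z).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cut}, each contact is interior to an edge of $G$.
No edge of $G$ contains two contacts. Otherwise \eqref{eq:chord} would
give $g=G$ between them, although every contact is a corner of $g$.

Suppose there are $\nu$ contacts in a period, with $0<\nu<d$. Modulo $T$,
the $\nu$ edges of $G$ containing them form a proper part of a cycle, so
they have at least $\nu+1$ endpoints. Hence some contact $\phi_j$ lies in
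an edge of $G$ with an endpoint $\phi_l-a$ for which $\phi_l$ is not a
contact. Decrease $g(\phi_l)$ slightly, and do so periodically. The
strict inequality at $\phi_l$ persists. At all other corners, $g$ is
unchanged and $G$ does not increase, while $G(\phi_j)$ strictly
decreases. We obtain a minimal spiral with fewer contacts.

Thus, if some corner is not a contact, there is a minimal spiral with
$G<g$ at every corner. These $d$ strict inequalities survive a small
increase in $\rho$. Proposition~\ref{prop:cost} then contradicts
$\rho=R_n(\theta)$. This proves the first assertion.

The angles $\phi_j+a$ now lie in the interiors of distinct edges of $g$.
The index of the edge is a strictly increasing function of $j$ that
commutes with adding $d$, so it is a translation. This gives
\eqref{eq:shift} for some integer $k$. Summing over a period gives
$(k-1)T<da<kT$.
\end{proof}

\section{Projective motion and the contact shift}\label{sec:motion}
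It remains to determine the shift $k$. If it is too large, we move $k$
consecutive vertices so that all contacts but one are preserved. A
M\"obius map decides what happens to the last contact, and one value of
that map shows that the contact can be released.

\begin{proposition}\label{prop:shift}
If a minimal spiral has $a<b$, then $k=1$.
\end{proposition}
\begin{proof}
Suppose $k\ge2$. Since $a<T/2\le\pi$ and $(k-1)T<da$, we have
\[
 a<\pi,\qquad 2k\le d+1,\qquad k<d.
\]
Put $\gamma_j=\phi_{j-k}+a$ and $c_j=z^qv_{j-k}$. By
Lemma~\ref{lem:contact}, $\phi_{j-1}<\gamma_j<\phi_j$, and the point
$c_j=(\gamma_j,g(\gamma_j))$ lies strictly between $v_{j-1}$ and $v_j$.

\emph{Choice of labels.} We first arrange that
\begin{equation}\label{eq:span}
 \phi_{k+1}-\gamma_k<\pi.
\end{equation}
The differences $\phi_{j+1}-\gamma_j$ have mean $(k+1)T/d-a<2T/d$. For
$d\ge4$, a shift of the labels therefore gives \eqref{eq:span}. For
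$d=3$, we have $k=2$ and $b<2a$, and the left side of \eqref{eq:span}
equals $b$. Unless $q=s=1$, it follows that $2\pi=sa+qb>2b$, as required.

If $d=3$ and $q=s=1$, the spiral is a triangle in which each vertex is
mapped into the opposite side, and $2\pi/3<\theta<\pi$. The associated
stochastic matrix has zero trace, so $1+z+\bar z=0$. Hence $\rho<1$ and
$z^3=\rho^2+(1-\rho^2)z$. The powers of $z$ are then the vertices of a
nested spiral of type $(1/3,1/2)$, with $d=1$ and cost $3$. This
contradicts minimality, so we may assume \eqref{eq:span}.

\emph{The motion.} Let $E_j$ be the line through $v_{j-1}$ and $v_j$.
Put $L_1=E_1$, and put $L_j=z^{-q}E_{j+k}$ for $j\ge2$. Write $\ell_j$
for the sinusoid representing $L_j$. For $j\ge2$, it agrees with $G$ near
the isolated contact $\phi_j$. As edges are shorter than $\pi$, we obtain
\begin{equation}\label{eq:support}
 \ell_j(\phi_j)=g(\phi_j),\qquad
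 \ell_j<g\ \text{ on }[\phi_{j-1},\phi_j)\cup(\phi_j,\phi_{j+1}].
\end{equation}
For $j=1$, the equality and the inequality on $(\phi_1,\phi_2]$ still
hold, because $\phi_1$ is a corner.

Let $w_1(t)=(1-t)v_1+tv_0$. For $j=2,\ldots,k$, project $w_{j-1}(t)$ from
$c_j$ onto $L_j$, and call the result $w_j(t)$. Finally, project $w_k(t)$
from $v_{k+1}$ onto the line $c_{k+1}c_k$, and write the result as
\[
 (1-u(t))c_{k+1}+u(t)c_k.
\]
By \eqref{eq:support}, and because $c_k\notin E_{k+1}$, no centre lies on
its source or target line. Thus $u$ is a M\"obius map. We have
$w_j(0)=v_j$ and $u(0)=0$.

For small $|t|$, replace $v_j$ by $w_j(t)$ for $1\le j\le k$, and extend
the replacement periodically. Among the lines $E_2,\ldots,E_{d+1}$, only
$E_2,\ldots,E_{k+1}$ move. The strict inequalities \eqref{eq:shift}
persist. We check \eqref{eq:nested} at the $d$ corners with indices
$2-k\le j\le d+1-k$.
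\begin{itemize}
\item If $2-k\le j\le0$, the vertex $v_j$ is fixed, since $k<j+d\le d$.
 Its image $c_{j+k}$ lies on the moved line $E_{j+k}$ by construction.
\item If $2\le j\le d+1-k$, the vertex stays on $L_j$. Its image stays on
 the fixed line $E_{j+k}$.
\item If $j=1$, the image is $z^qw_1(t)=(1-t)c_{k+1}+tc_k$. Since $c_k$
 is on the inner side of $E_{k+1}$, this image is strictly on the inner
 side of the moved line $E_{k+1}$ whenever $t>u(t)$.
\end{itemize}
So $t>u(t)$ for a small $t$ would give a minimal spiral with a corner
that is not a contact. Lemma~\ref{lem:contact} excludes this, and hence
$u(t)\ge t$ for all small $t$ of either sign. Writing
$u(t)=\mu t/(1-\kappa t)$, we find $\mu=1$ and $\kappa\ge0$. Therefore
\begin{equation}\label{eq:u1}
 u(1)\notin(0,1).
\end{equation}

\emph{The value at $t=1$.} We have $w_1(1)=v_0=(\psi_1,\ell_1(\psi_1))$
with $\psi_1=\phi_0$. We claim that
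\[
 w_j(1)=(\psi_j,\ell_j(\psi_j)),\qquad\gamma_j<\psi_j<\phi_j
 \qquad(2\le j\le k).
\]
Suppose $\psi_{j-1}$ has been found. Then $\gamma_j-\psi_{j-1}<\pi$:
this difference is at most $\gamma_k-\phi_0=a$ for $j=2$, and less than
the edge length $\gamma_j-\gamma_{j-1}$ for $j>2$. Let $h$ be the
sinusoid through $w_{j-1}(1)$ and $c_j$. The difference $h-\ell_{j-1}$
vanishes at $\psi_{j-1}$ and is positive at $\gamma_j$, so it is positive
at $\phi_{j-1}$. On the edge $[\phi_{j-1},\phi_j]$, the sinusoid $h-g$ is
thus positive at the left end, zero at $\gamma_j$, and negative at the
right end. By \eqref{eq:support}, $h-\ell_j$ changes sign between
$\gamma_j$ and $\phi_j$. Its zero is the required $\psi_j$.

By \eqref{eq:span}, the angles
$\gamma_k<\psi_k<\phi_k<\gamma_{k+1}<\phi_{k+1}$ lie in an interval
shorter than $\pi$. Now let $h$ be the sinusoid through $w_k(1)$ and
$v_{k+1}$. The difference $h-\ell_k$ vanishes at $\psi_k$ and is positive
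at $\phi_{k+1}$. It is therefore negative at $\gamma_k$ and positive at
$\phi_k$. The first sign gives $h(\gamma_k)<g(\gamma_k)$. The second,
together with $h(\phi_{k+1})=g(\phi_{k+1})$, gives
$h(\gamma_{k+1})>g(\gamma_{k+1})$. So the line represented by $h$
strictly separates $c_k$ from $c_{k+1}$. This means that $0<u(1)<1$,
contrary to \eqref{eq:u1}.
\end{proof}

\section{Bounding and attaining the modulus}\label{sec:bound}
When $k=1$, all sides of the spiral lie on scaled and rotated copies of
one line. We express the resulting bound through the sinusoid $H$ of that
line. Wherever $H>0$, its logarithm is concave, since
$(\log H)''=-1-(H'/H)^2$.

\begin{definition}
A Farey pair and a positive integer $m$ form an \emph{admissible triple}
$(p/q,r/s,m)$ for $z$ if $mq\le n$, $s\le n$, $a+b/m<\pi$, and some
sinusoid $H$ satisfies
\begin{equation}\label{eq:H}
 H(-a)\ge\rho^q,\qquad H(0)=1,\qquad H(b/m)\ge\rho^{s/m}.
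\end{equation}
\end{definition}
With $A=a$ and $B=b/m$, every sinusoid satisfies
$H(B)\sin A+H(-A)\sin B=H(0)\sin(A+B)$. Hence an admissible triple gives
\begin{equation}\label{eq:bound}
 \rho^{s/m}\sin A+\rho^q\sin B\le\sin(A+B).
\end{equation}

\begin{proposition}\label{prop:jensen}
If $\rho=R_n(\theta)$, there is an admissible triple for $z$ or for
$\bar z$.
\end{proposition}
\begin{proof}
Take a minimal spiral, reflected if necessary so that $a<b$. By
Proposition~\ref{prop:shift}, the numbers $\delta_j=\phi_{j+1}-\phi_j-a$
lie in $(0,\pi-a)$. Let $H$ be the sinusoid with $H(-a)=\rho^q$ and
$H(0)=1$. Since $\phi_j$ is a contact,
\[
 g(\phi)=\rho^{-q}g(\phi_j)H(\phi-\phi_j-a)
 \qquad(\phi_j\le\phi\le\phi_{j+1}),
\]
as both sides agree at $\phi_j$ and $\phi_j+a$. In particular, $H>0$ on
$[-a,\delta_j]$ and $g(\phi_{j+1})/g(\phi_j)=\rho^{-q}H(\delta_j)$.
Put $r'=r+(d-1)p$, $s'=s+(d-1)q$ and $b'=b-(d-1)a$. Multiplying and
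summing over a period gives
\[
 \prod_{j=1}^dH(\delta_j)=\rho^{s'},\qquad\sum_{j=1}^d\delta_j=b'.
\]
Thus $(p/q,r'/s')$ is a Farey pair with angles $a$ and $b'$, and
$a+b'/d<\pi$. Jensen's inequality gives $H(b'/d)\ge\rho^{s'/d}$.
Finally, as $k=1$, the cost of the spiral is
\[
 q(d-1)+\max\{q,s\}=\max\{dq,s'\}\le n.
\]
So $(p/q,r'/s',d)$ is admissible.
\end{proof}

\subsection{A spiral that attains the bound}
Let $p/q<r/s$ be consecutive in $F_n$, with $q<s$, and use the notation
\eqref{eq:AB}. The observations before the next proposition hold at all
angles in this interval, and they include the order $n=3$.

From $q+s>n$ and $2mq\ge(m+1)q>n$, we get $s\ge3$ and $mq\ge2$. Since
\begin{equation}\label{eq:budget}
 sA+mqB=2\pi,
\end{equation}
it follows that $A+B<\pi$. The left side of \eqref{eq:radial} has positive
derivative for $\rho>0$. It vanishes at $\rho=0$ and exceeds
$\sin(A+B)>0$ at $\rho=1$. So there is a unique positive root
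$K_n(\theta)$. It is less than one and depends continuously on $\theta$.

For $\rho=K_n(\theta)$, put
\begin{equation}\label{eq:beta}
 \beta=\frac{\rho^q\sin B}{\sin(A+B)},\qquad
 \omega=\rho^{q-s/m}e^{i(A+B)}.
\end{equation}
By \eqref{eq:radial}, $1-\beta=\rho^{s/m}\sin A/\sin(A+B)$, so
$0<\beta<1$. Using $z^q=\rho^qe^{iA}$ and
$\sin B+e^{i(A+B)}\sin A=e^{iA}\sin(A+B)$, we obtain
\begin{equation}\label{eq:omega}
 z^q=\beta+(1-\beta)\omega,\qquad\omega^m=z^{mq-s}.
\end{equation}
Eliminating $\omega$ gives \eqref{eq:ito}.

\begin{proposition}\label{prop:attain}
The point $z=K_n(\theta)e^{i\theta}$ belongs to $\Theta_n$.
\end{proposition}
\begin{proof}
Put $r_0=r-(m-1)p$ and $s_0=s-(m-1)q$. Since $s>n-q\ge(m-1)q$, we have
$s_0>0$. The Farey pair $(p/q,r_0/s_0)$ has $a=A$ and $T=m(A+B)$.
Consider the spiral with vertices $\omega^j$. It has $d=m$ corners in a
period $T$. By \eqref{eq:omega}, $\omega^m=z^{q-s_0}$ and
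$z^q\omega^j\in[\omega^j,\omega^{j+1}]$. Hence it is nested of type
$(p/q,r_0/s_0)$. Since $da/T<1$, its cost is
$q(m-1)+\max\{q,s_0\}=\max\{mq,s\}\le n$. Apply
Proposition~\ref{prop:cost}.
\end{proof}

\section{Farey refinement and the complete boundary}\label{sec:completion}
The pair in Proposition~\ref{prop:jensen} need not be consecutive in
$F_n$, and its integer $m$ may be too small. Both defects are removed by
the concavity of $\log H$.

\begin{lemma}\label{lem:refine}
If $(p/q,r/s,m)$ is admissible, then so is each of the following triples,
under the stated condition:
\begin{enumerate}
\item[\textup{(i)}] $\bigl(\frac pq,\frac rs,m'\bigr)$, if $m\le m'\le n/q$;
\item[\textup{(ii)}] $\bigl(\frac pq,\frac{p+r}{q+s},m\bigr)$, if
 $q+s\le n$ and $a<b$;
\item[\textup{(iii)}] $\bigl(\frac{p+r}{q+s},\frac rs,1\bigr)$, if
 $q+s\le n$ and $a>b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The new pairs in (ii) and (iii) have angles $(a,b-a)$ and $(a-b,b)$.
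In all three cases the conditions on the denominators and the angle sum
are immediate, so only \eqref{eq:H} needs proof. The sinusoid $H$ is
positive on $[-a,b/m]$. There $f=\log H$ is concave, with $f(0)=0$.

For (i), $f(b/m')\ge(m/m')f(b/m)\ge(s/m')\log\rho$.

For (ii), the numbers $0$ and $(b-a)/m$ lie between $-a/m$ and $b/m$,
and the two pairs have the same sum. Therefore
\[
 f\Bigl(\frac{b-a}m\Bigr)\ge f\Bigl(-\frac am\Bigr)+f\Bigl(\frac bm\Bigr)
 \ge\frac{f(-a)}m+f\Bigl(\frac bm\Bigr)\ge\frac{q+s}m\log\rho.
\]

For (iii), concavity at the points $-b<0<b/m$ gives
$f(-b)+mf(b/m)\le0$, so $1/H(-b)\ge\rho^s$. The sinusoid
$\tilde H(\phi)=H(\phi-b)/H(-b)$ then satisfies
$\tilde H(b-a)\ge\rho^{q+s}$, $\tilde H(0)=1$ and $\tilde H(b)\ge\rho^s$.
\end{proof}

\begin{proposition}\label{prop:equal}
If $n\ge3$ and $\theta/(2\pi)$ is irrational, then
$R_n(\theta)=K_n(\theta)$.
\end{proposition}
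\begin{proof}
Both sides are unchanged when $\theta$ is replaced by $2\pi-\theta$.
Put $\rho=R_n(\theta)$ and take the triple from
Proposition~\ref{prop:jensen}. Apply (ii) or (iii) as long as $q+s\le n$.
Each step increases $q+s$, so we reach consecutive fractions of $F_n$.
Their denominators differ, since they are coprime and $q+s>3$. If $q>s$,
then $2q>n$ and hence $m=1$. In that case $H(-\phi)$ shows that
$(1-r/s,1-p/q,1)$ is admissible for the conjugate point. We may thus
assume $q<s$. By (i), we may also take $m=\lfloor n/q\rfloor$. Now
\eqref{eq:bound} gives $\rho\le K_n(\theta)$, and
Proposition~\ref{prop:attain} gives the reverse inequality.
\end{proof}

\subsection{Rational angles, arcs and order three}\label{sec:last}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Orders one and two were settled in Section~\ref{sec:spirals}. Let
$n\ge3$ and $\theta/(2\pi)\notin F_n$. Choose $\theta_j\to\theta$ with
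$\theta_j/(2\pi)$ irrational. By Proposition~\ref{prop:equal},
$R_n(\theta_j)=K_n(\theta_j)\to K_n(\theta)$. Since $\Theta_n$ is closed,
$R_n(\theta)\ge K_n(\theta)$. For $0<t<1$, Lemma~\ref{lem:polygon} makes
$tR_n(\theta)e^{i\theta}$ an interior point of $\Theta_n$, so
$tR_n(\theta)\le R_n(\theta_j)$ for large $j$. Hence
$R_n(\theta)=K_n(\theta)<1$. If instead $\theta/(2\pi)\in F_n$, then
$R_n(\theta)=1$. This identifies the points on the unit circle.
Lemma~\ref{lem:polygon} and the inclusion $[-1,1]\subseteq\Theta_n$ show
that every radial segment is filled, which proves \eqref{eq:region}.

Let $n\ge4$, so that $s\ge3$ and $mq\ge3$. At the left end of a Farey
interval with $q<s$, \eqref{eq:budget} gives $A\to0$ and
$B\to2\pi/(mq)\in(0,\pi)$. Equations \eqref{eq:radial} and
\eqref{eq:beta} then give $K_n\to1$ and $\beta\to1$. At the right end,
$B\to0$ and $A\to2\pi/s\in(0,\pi)$, so $K_n\to1$ and $\beta\to0$. Thus
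$K_n$ is positive and continuous on the whole circle, and the boundary of
\eqref{eq:region} is the curve $K_n(\theta)e^{i\theta}$.

Each arc satisfies \eqref{eq:ito}. To see that $\beta$ parametrizes it,
put $\lambda=\log K_n(\theta)+i\theta$. The first equation in
\eqref{eq:omega} becomes
\[
 e^{q\lambda}-\beta-(1-\beta)e^{(q-s/m)\lambda+2\pi i(r/m-p)}=0.
\]
On the open arc, the derivative of the left side with respect to
$\lambda$ equals $q\beta+(s/m)(1-\beta)\omega$, which has positive
imaginary part. By the implicit function theorem, $\lambda$ is locally a
function of $\beta$. The continuous function $\beta(\theta)$ is therefore
locally injective, and so it decreases strictly from $1$ to $0$.

Finally, let $n=3$. On the interval $(0,1/3)$ we have $q=1$ and $s=m=3$.
Thus $\omega=e^{2\pi i/3}$, and \eqref{eq:omega} places $z$ on the segment
$[1,e^{2\pi i/3}]$. On $(1/2,2/3)$ we have $q=2$, $s=3$ and $m=1$.
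Equation~\eqref{eq:ito} reduces to $(z-1)(z^2+z+1-\beta)=0$, so
$\operatorname{Re}z=-1/2$. The other two intervals are mirror images of
these. Hence $\Theta_3$ has the same nonreal points as
$\conv\{1,e^{2\pi i/3},e^{-2\pi i/3}\}$, and its real points form the
interval $[-1,1]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Djokovic} D.~\v{Z}. \DJ okovi\'c, Cyclic polygons, roots of
polynomials with decreasing nonnegative coefficients, and eigenvalues of
stochastic matrices, \emph{Linear Algebra Appl.} \textbf{142} (1990),
173--193.

\bibitem{DD} N. Dmitriev and E. Dynkin, On characteristic roots of
stochastic matrices, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{10}
(1946), 167--184.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the
Theory of Numbers}, sixth edition, Oxford University Press, 2008.

\bibitem{Ito} H. Ito, A new statement about the theorem determining the
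region of eigenvalues of stochastic matrices, \emph{Linear Algebra Appl.}
\textbf{267} (1997), 241--246.

\bibitem{JP} C.~R. Johnson and P. Paparella, A matricial view of the
Karpelevi\v{c} theorem, \emph{Linear Algebra Appl.} \textbf{520} (2017),
1--15.

\bibitem{Karp} F.~I. Karpelevi\v{c}, On the characteristic roots of
matrices with nonnegative elements, \emph{Izv. Akad. Nauk SSSR Ser. Mat.}
\textbf{15} (1951), 361--383.

\bibitem{KLS} S. Kirkland, T. Laffey and H. \v{S}migoc, The
Karpelevi\v{c} region revisited, \emph{J. Math. Anal. Appl.} \textbf{490}
(2020), 124332.

\bibitem{MNP} D.~N. Munger, A.~L. Nickerson and P. Paparella,
Demystifying the Karpelevi\v{c} theorem, \emph{Linear Algebra Appl.}
\textbf{702} (2024), 46--62.

\bibitem{Rauzy} G. Rauzy, \'Echanges d'intervalles et transformations
induites, \emph{Acta Arith.} \textbf{34} (1979), 315--328.

\bibitem{FourCycle} B. Vagenende, B. Verbeken, A. Algaba and M.-A. Guerry,
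On the spectral region of 4-cycle stochastic matrices, preprint (2026),
arXiv:2605.06743.

\bibitem{NCycle} B. Verbeken and V. Ginis, On the spectral region of
$n$-cycle stochastic matrices, preprint (2026), arXiv:2606.10143.

\bibitem{VG} B. Verbeken and V. Ginis, A proof of the Karpelevi\v{c}
theorem via invariant polygons, preprint (2026), arXiv:2609.26058.
\end{thebibliography}
\end{document}
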